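\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tp}{\mathrm t}
\newcommand{\ccf}{C_{\mathrm c}^\infty}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
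\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[Domain of holomorphy of homogeneous Schr\"odinger operators]
{The domain of holomorphy of homogeneous Schr\"odinger operators on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The operators $H_m=-\partial_x^2+(m^2-1/4)x^{-2}$ on $L^2(0,\infty)$ form a holomorphic family for $\Re m>-1$. We prove that the line $\Re m=-1$ is a natural boundary of this family. This answers a question of Bruneau, Derezi\'nski and Georgescu. We find all the singularities of the associated operator function in the complex plane, describe its boundary behaviour, and solve the same problem for the minimal and maximal operators. We also compute the asymptotics of the singular values of the differences of the resolvents.
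\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

For $m\in\C$ let $L_m^{\min}$ and $L_m^{\max}$ be the minimal and maximal realizations in $L^2=L^2(0,\infty)$ of the expression $\tilde L_m=-\partial_x^2+(m^2-1/4)x^{-2}$. For $\Re m>-1$ let $H_m$ be the realization with the boundary behaviour $x^{1/2+m}$ at zero. Bruneau, Derezi\'nski and Georgescu proved in \cite[Theorem 1.1]{BDG} that $\{H_m\}_{\Re m>-1}$ is a holomorphic family of operators with spectrum $[0,\infty[$, whose resolvents differ by compact operators. They also found the formula
\begin{equation}\label{eq:def}
H_m=\Xi_m(D)^{-1}Q^{-2}\,\Xi_m(D),\qquad
\Xi_m(t)=2^{\ii t}\,\frac{\Gamma(\frac{m+1+\ii t}2)}{\Gamma(\frac{m+1-\ii t}2)},
\end{equation}
where $Q$ is multiplication by $x$ and $D$ generates the dilations. The right hand side makes sense on the set $\Theta=\{m\mid \Re m\neq-1,-3,-5,\dots\}$, whose components are
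\[
\Theta_0=\{\Re m>-1\},\qquad \Theta_n=\{|\Re m+2n|<1\},\quad n=1,2,\dots
\]
We take \eqref{eq:def} as the definition of $H_m$ on $\Theta$. Let $\Pi_m$ be the orthogonal projection of $L^2\oplus L^2$ onto the graph of $H_m$, so that $\|\Pi_m-\Pi_k\|$ is the gap between $H_m$ and $H_k$. We write $s_j(\cdot)$ for singular values. Here is our main result.

\begin{theorem}\label{th:main}\leavevmode
\begin{enumerate}
\item[(i)] For each $n\ge0$ the family $\{H_m\}_{m\in\Theta_n}$ is holomorphic and cannot be continued holomorphically through any point of $\partial\Theta_n$. In particular, $\{H_m\}_{\Re m>-1}$ has no holomorphic extension to a larger connected open set.
\item[(ii)] If $m\in\Theta$ tends to $m_0\in\partial\Theta$, then $\Pi_m\to\Pi_{-m_0}$ strongly, but $\Pi_m$ converges in norm along no sequence. If $\Re m_0=-1$ and $m,k\in\Theta_0$ tend to $m_0$, then
\begin{equation}\label{eq:hyp}
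\|\Pi_m-\Pi_k\|=\frac{|m-k|}{|m+\bar k+2|}+o(1).
\end{equation}
\item[(iii)] For all $m,k\in\Theta$ and $\lambda\notin[0,\infty[$,
\begin{equation}\label{eq:sv}
\lim_{j\to\infty}j^2s_j\big((H_m-\lambda)^{-1}-(H_k-\lambda)^{-1}\big)=|m^2-k^2|\,c(\lambda)^2,
\qquad c(\lambda)=\frac1{2\pi}\int_\R\frac{\dd p}{|p^2-\lambda|}.
\end{equation}
\end{enumerate}
\end{theorem}

By (ii), there is not even a gap continuous extension to a single boundary point. The fraction in \eqref{eq:hyp} is the pseudohyperbolic distance of the half-plane $\Theta_0$. By (iii), if $m^2\ne k^2$, then the difference of the resolvents belongs to the Schatten class of order $p$ exactly when $p>1/2$.

We can also say which realizations of $\tilde L_m$ do cross the line $\Re m=-1$. The family $H_{-m}$ obviously does, and there is essentially no other.

\begin{theorem}\label{th:cross}
Let $\Re m_0=-1$ and let $\{M_m\}$ be a holomorphic family of closed operators, or of closed linear relations, defined near $m_0$. Assume that $L_m^{\min}\subset M_m\subset L_m^{\max}$ when $\Re m>-1$. Then there is a disc $U$ centred at $m_0$ such that $M_m=H_{-m}$ on $U_+=U\cap\Theta_0$, outside a set with no accumulation point in $U_+$.

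In particular, the families $\{L_m^{\min}\}_{|\Re m|<1}$ and $\{L_m^{\max}\}_{|\Re m|<1}$ cannot be continued holomorphically through any point of the lines $\Re m=\pm1$.
\end{theorem}

We use the definition of holomorphy given in \cite{BDG,DG}, see Section \ref{ss:hol}. It is less restrictive than that of Kato \cite{K}, so our results hold for both. With Kato's definition the exceptional set in Theorem \ref{th:cross} is empty.

Whether $H_m$ extends to the whole plane was asked in \cite[Remark 6.5]{BDG}. The problem of crossing the line $\Re m=-1$ was raised again in \cite{DW,DR1,DG}, and the last assertion of Theorem \ref{th:main}(i) is Conjecture 12 of \cite{D}. The continuation of the minimal and maximal operators is the second open problem of \cite[Section 1.2]{DG}. It is stated there in the variable $m^2$, which is a local coordinate near $\Re m=\pm1$. In \cite{D} it is also asked what happens to \eqref{eq:def} on the singular lines and what these operators are for $\Re m<-1$. Answers are given by Theorem \ref{th:main}(ii) and Proposition \ref{pr:left}. The lines $\Re m=-2,-4,\dots$, which were also excluded in \cite{BDG,D}, carry no singularity. Gap continuity of minimal Bessel operators inside the limit circle range, for real coupling on a bounded interval, is studied in \cite{HPW}. We know of no earlier form of \eqref{eq:hyp} or \eqref{eq:sv}.

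The obstacle pointed out in \cite{BDG} is that a continuation need not have a resolvent. The way around it is short. The expression $\tilde L_m$ is even in $m$, and $H_{-m}$ does have a holomorphic resolvent near $\Re m=-1$. A continuation of $H_m$ would still be a restriction of $L_m^{\max}$, which equals $H_{-m}$ to the left of the line. This inclusion propagates back to the right, where it is false. The argument gives nothing for the minimal operator, which needs a separate one.

Section \ref{s:pre} contains the abstract tools, among them a version of the above argument for arbitrary differential operators. In Section \ref{s:line} we study the line $\Re m=-1$ and prove Theorem \ref{th:cross}. In Section \ref{s:left} we reduce the other boundary lines to this one by two symmetries. Formula \eqref{eq:sv} is proved in Section \ref{s:sv}. The first appendix contains an eigenvalue count, and the second an application to Aharonov-Bohm Hamiltonians.

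\section{Preliminaries}\label{s:pre}

\subsection{Notations}

We denote by $\cD(A)$ and $\Gr A$ the domain and the graph of an operator $A$. Domains carry the graph norm. We put $\R_+=\,]0,\infty[$ and $\ccf=\ccf(\R_+)$. The transpose of $A$ with respect to the bilinear form $\int fg$ is $A^\tp$. The operator $D$ is defined by $(\mathrm e^{\ii\tau D}f)(x)=\mathrm e^{\tau/2}f(\mathrm e^\tau x)$. The unitary involution $(\cJ f)(x)=x^{-1}f(1/x)$ satisfies $\cJ D\cJ=-D$ and $\cJ Q\cJ=Q^{-1}$.

We fix a smooth function $\xi$ on $\R_+$ equal to $1$ on $]0,1]$ and to $0$ on $[2,\infty[$, and set
\[
\zeta_m(x)=x^{1/2+m},\qquad u_m(x)=\sqrt x\,K_m(x).
\]
Here and below $I_m$ and $K_m$ are the modified Bessel functions.

\subsection{Holomorphic families of closed subspaces}\label{ss:hol}

A family $\{\cM(z)\}$ of closed subspaces of a Banach space $\cX$ is \emph{holomorphic} if locally there are a Banach space $\cK$ and a holomorphic function $T(z)\in B(\cK,\cX)$ with $\Ran T(z)=\cM(z)$. We call $T$ a \emph{resolution}. A family of closed operators is holomorphic if the family of their graphs is. This is the definition of \cite{BDG,DG}. In \cite{K,DW,D} the resolution is in addition required to be injective. If $R(z)=(H(z)+1)^{-1}$ is bounded and holomorphic, then $g\mapsto(R(z)g,g-R(z)g)$ is an injective resolution of $\Gr H(z)$.

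A family of operators given on an open set $\Omega$ \emph{can be continued through} $z_0\in\partial\Omega$ if, on some disc $U$ centred at $z_0$, there is a holomorphic family of closed subspaces which agrees with the graphs on $U\cap\Omega$. An extension to a larger connected open set gives a continuation through some boundary point.

We shall use the punctured neighbourhood theorem in the following form, see \cite[Section 1]{M}.

\begin{theorem}\label{th:pn}
Let $\cX,\cY$ be Banach spaces and let $F(z)\in B(\cX,\cY)$ be holomorphic near $w\in\C$. If $F(w)$ has closed range and finite dimensional kernel, then $\dim\Ker F(z)$ is constant on a punctured neighbourhood of $w$.
\end{theorem}

The next lemma allows infinite dimensional kernels.

\begin{lemma}\label{lm:unc}
Let $\cH$ be a Hilbert space, $\cY$ a Banach space, $U\subset\C$ open, and $F:U\to B(\cH,\cY)$ holomorphic. Let $E\subset U$ be an uncountable set such that, for $z\in E$, the range of $F(z)$ is closed and $\dim\Ker F(z)\ge2$. Then $\dim\Ker F(z)\ge2$ on a neighbourhood of some point of $E$.
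\end{lemma}

\begin{proof}
For each $z\in E$ there is $c>0$ such that $\|F(z)h\|\ge c\dist(h,\Ker F(z))$ for all $h$. Some $c$ works for uncountably many $z$. Among these we can find a point $w$ and a sequence $z_j\to w$ with $z_j\ne w$. Let $P$ and $P_j$ be the orthogonal projections onto $N=\Ker F(w)$ and $N_j=\Ker F(z_j)$. For $h\in N$,
\[
\|h-PP_jh\|\le\|h-P_jh\|\le c^{-1}\|F(z_j)-F(w)\|\,\|h\|.
\]
Thus for large $j$ the operator $PP_j$ is invertible on $N$, and so $PN_j=N$.

Choose a two dimensional subspace $V\subset N$ and let $F_1(z)$ be the restriction of $F(z)$ to $V\oplus N^\perp$. Then $F_1(w)$ has closed range and kernel $V$. For large $j$ the projection $P$ maps $\Ker F_1(z_j)$ onto $V$. Theorem \ref{th:pn} now gives $\dim\Ker F_1(z)\ge2$ for all $z$ near $w$.
\end{proof}

\subsection{Families passing through a maximal operator}

The following proposition rests on the usual division argument for lifting holomorphic functions through a surjection.

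\begin{proposition}\label{pr:lift}
Let $\cX,\cK$ be Banach spaces and $U$ a disc centred at $z_0$. Let $\{\ell_i\}$ be a collection of holomorphic maps from $U$ to the dual of $\cX$, and set $\cN(z)=\bigcap_i\Ker\ell_i(z)$. Let $T:U\to B(\cK,\cX)$ be holomorphic, with $\Ran T(z)\subset\cN(z)$ for all $z$ and $\Ran T(z_0)=\cN(z_0)$.

Then there is a neighbourhood $U_0$ of $z_0$ with the following property. If $u:U\to\cX$ is holomorphic and $u(z)\in\cN(z)$ on a set with an accumulation point in $U$, then $u(z)\in\Ran T(z)$ for all $z\in U_0$.
\end{proposition}

\begin{proof}
The holomorphic functions $\ell_i(z)u(z)$ vanish identically, so $u(z)\in\cN(z)$ on $U$. Take $z_0=0$ and let $\|\cdot\|_r$ be the supremum norm on a fixed disc $\{|z|\le r\}\subset U$. By the open mapping theorem there is a constant $C$, independent of $u$, such that $u(0)=T(0)y_0$ for some $y_0$ with $\|y_0\|\le C\|u\|_r$. The function
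\[
u^{(1)}(z)=z^{-1}\big(u(z)-T(z)y_0\big)
\]
is holomorphic on $U$. It belongs to $\cN(z)$ for $z\neq0$, and by continuity also for $z=0$. By the maximum principle $\|u^{(1)}\|_r\le b\|u\|_r$, where $b=(1+C\|T\|_r)/r$. Repeating the construction we get
\[
u(z)=T(z)\sum_{j<n}z^jy_j+z^nu^{(n)}(z),\qquad \|y_j\|\le Cb^j\|u\|_r,\quad \|u^{(n)}\|_r\le b^n\|u\|_r.
\]
For $|z|<1/b$ we may let $n\to\infty$.
\end{proof}

Let $O\subset\R^d$ be open and let $\tilde L(z)f=\sum_{|\alpha|\le p}\partial^\alpha(a_\alpha(z)f)$, where the $a_\alpha$ are holomorphic near $z_0$ with values in $L^2_{\rm loc}(O)$. Let $L^{\max}(z)$ be the maximal realization of $\tilde L(z)$ in $L^2(O)$.

\begin{corollary}\label{co:rigid}
Let $G(z)\subset L^{\max}(z)$ be a holomorphic family of closed operators near $z_0$ such that $G(z_0)=L^{\max}(z_0)$. Let $T(z)\in B(\cK,L^2(O)\oplus L^2(O))$ be holomorphic near $z_0$. If $\Ran T(z_j)\subset\Gr L^{\max}(z_j)$ for a sequence $z_j\to z_0$ with $z_j\ne z_0$, then $\Ran T(z)\subset\Gr G(z)$ for all $z$ near $z_0$.
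\end{corollary}

\begin{proof}
The graph of $L^{\max}(z)$ is the common kernel of the functionals
\[
\ell_\varphi(z)(f,g)=\int_O\Big(f\sum_\alpha(-1)^{|\alpha|}a_\alpha(z)\partial^\alpha\varphi-g\varphi\Big),\qquad\varphi\in\ccf(O).
\]
Apply Proposition \ref{pr:lift} to a resolution of $\Gr G(z)$ and to the functions $u(z)=T(z)y$, $y\in\cK$.
\end{proof}

\subsection{The operators $H_m$}

For $\Re m>-1$ the operator $H_m$ is the restriction of $L_m^{\max}$ to $\cD(L_m^{\min})+\C\xi\zeta_m$. We use the following facts from \cite[Sections 4--6]{BDG}.
\begin{enumerate}
\item[(a)] If $\Re m\ge1$, then $H_m=L_m^{\min}=L_m^{\max}$.
\item[(b)] If $|\Re m|<1$ and $m\ne0$, then $\cD(L_m^{\max})=\cD(L_m^{\min})+\C\xi\zeta_m+\C\xi\zeta_{-m}$, and the sum is direct.
\item[(c)] For $m\in\Theta_0$ the spectrum of $H_m$ is $[0,\infty[$ and $H_m^*=H_{\bar m}$. The operator $(H_m+1)^{-1}$ is holomorphic in $m$ and has the kernel $\sqrt{xy}\,I_m(\min(x,y))K_m(\max(x,y))$.
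\item[(d)] Formula \eqref{eq:def} holds for real $m>-1$.
\end{enumerate}

If $m\in\Theta$ and $t\in\R$, then the numbers $(m+1\pm\ii t)/2$ are not poles of $\Gamma$. By Stirling's formula, $\Xi_m(t)$ and $\Xi_m(t)^{-1}=\Xi_m(-t)$ are bounded in $t$, locally uniformly in $m\in\Theta$. Hence $\Xi_m(D)^{\pm1}$ are bounded and holomorphic on $\Theta$. The operators \eqref{eq:def} therefore have spectrum $[0,\infty[$ and a holomorphic resolvent. By (c), (d) and analytic continuation, the two definitions of $H_m$ agree on $\Theta_0$.

Since the potential is bounded on $]1,\infty[$, we have
\begin{equation}\label{eq:int}
\|f\|_{H^2(1,\infty)}\le C(\|f\|+\|\tilde L_kf\|),\qquad f\in\cD(L_k^{\max}),
\end{equation}
with $C$ locally bounded in $k$. Near the origin we need a weighted Rellich inequality. As in the case $\sigma=1$ treated in \cite{DG}, it is obtained by a logarithmic change of variable.

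\begin{lemma}\label{lm:rellich}
Let $0\le\sigma<1$ and $|\Re k|\ne\sigma$. Then
\[
\|x^{-1-\sigma}f\|\le C(\|f\|+\|\tilde L_kf\|)
\]
for $f\in\cD(L_k^{\min})$. If $\Re k>\sigma$, this holds for all $f\in\cD(H_k)$. The constant is locally bounded on $\{k\mid|\Re k|\ne\sigma\}$.
\end{lemma}

\begin{proof}
It suffices to take $f$ in the core $\ccf$, respectively $\ccf+\C\xi\zeta_k$. Then $\xi f=x^{1/2+\sigma}\phi(\ln x)$ with a Schwartz function $\phi$. Since $\tilde L_k=x^{-2}\big(k^2-(x\partial_x-1/2)^2\big)$, Plancherel's theorem gives
\[
\|x^{1-\sigma}\tilde L_k(\xi f)\|=\big\|\big(k^2-(\partial+\sigma)^2\big)\phi\big\|_{L^2(\R)}
\ge|(\Re k)^2-\sigma^2|\,\|\phi\|_{L^2(\R)}.
\]
Here $\|\phi\|_{L^2(\R)}=\|x^{-1-\sigma}\xi f\|$. The function $\tilde L_k(\xi f)=\xi\tilde L_kf-2\xi'f'-\xi''f$ vanishes for $x\ge2$, so the result follows from \eqref{eq:int}.
\end{proof}

\section{The line $\Re m=-1$}\label{s:line}

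In this section $\Re m_0=-1$, $U$ is a disc centred at $m_0$ of radius less than $1/2$, and $U_+=U\cap\Theta_0$.

\subsection{Absence of a holomorphic continuation}

\begin{theorem}\label{th:nat}
Let $T:U\to B(\cK,L^2\oplus L^2)$ be holomorphic, and assume that $\Ran T(m)\subset\Gr L_m^{\max}$ for $m\in U_+$. Then $\Ran T(m)\subset\Gr H_{-m}$ for all $m$ near $m_0$. In particular, it is impossible that $\Ran T(m)=\Gr H_m$ for all $m\in U_+$.
\end{theorem}

\begin{proof}
We have $H_{-m}\subset L_{-m}^{\max}=L_m^{\max}$. By (c) the family $H_{-m}$ is holomorphic on $U$, and by (a) we have $H_{-m_0}=L_{m_0}^{\max}$. So Corollary \ref{co:rigid} applies with $G(m)=H_{-m}$. Finally, if $m\in U_+$, then $\xi\zeta_m$ belongs to $\cD(H_m)$ but, by (b), not to $\cD(H_{-m})$.
\end{proof}

This proves Theorem \ref{th:main}(i) for $n=0$.

\begin{remark}
Homogeneity was not used. Consider for example the Whittaker operators $H_{\beta,m}$ of \cite{DR2}, which realize $\tilde L_m-\beta/x$. They are holomorphic near $\Re m=1$ and maximal for $\Re m\ge1$. For $-1<\Re m<-1/2$ the operators $H_{\beta,\pm m}$ are distinct one dimensional extensions of the minimal operator. By Corollary \ref{co:rigid}, the line $\Re m=-1$ is a natural boundary of $m\mapsto H_{\beta,m}$ for every $\beta\in\C$.
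\end{remark}

\subsection{Other realizations}

It is shown in \cite{DG} that $\cD(L_m^{\min})=H_0^2(\R_+)$ if $|\Re m|\ne1$. Thus the map $H_0^2(\R_+)\ni f\mapsto(f,\tilde L_mf)$ is entire in $m$, and its range is $\Gr L_m^{\min}$ off two lines. To rule out a continuation of $L_m^{\min}$ we must therefore use the closedness of its values on the line itself.

\begin{proof}[Proof of Theorem \ref{th:cross}]
Let $T(m)=(A(m),B(m))$ be a resolution of $M_m$ on $U$. By Theorem \ref{th:nat} we may shrink $U$ so that $M_m\subset H_{-m}$ on $U$. For $m\in U_+$ it follows from (b) that $M_m$ is either $H_{-m}$ or $L_m^{\min}$. Let
\[
\Lambda=\{m\in U_+\mid M_m=L_m^{\min}\}.
\]

The map $(f,g)\mapsto f+g$ is an isomorphism of $\Gr H_{-m}$ onto $L^2$. Hence $S(m)=A(m)+B(m)\in B(\cK,L^2)$ has closed range for every $m\in U$. Let $F(m):L^2\to\cK'$ be its transpose, that is $(F(m)h)(y)=\int h\,S(m)y$. It is holomorphic, and has closed range by the closed range theorem. If $m\in U_+\setminus\Lambda$, then $S(m)$ is surjective and $\Ker F(m)=\{0\}$. If $m\in\Lambda$, then $\Ker F(m)$ is the space of $L^2$ solutions of $(\tilde L_m+1)h=0$, which is $\C u_m$.

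By Theorem \ref{th:pn}, the set of accumulation points of $\Lambda$ in $U_+$ is both open and closed in $U_+$. Moreover $\Lambda$ is closed in $U_+$, because surjectivity is an open condition. So either $\Lambda$ has no accumulation point in $U_+$, or $\Lambda=U_+$.

Suppose that $\Lambda=U_+$. Fix $m_1\in U$ with $\Re m_1=-1$ and let $m\in U_+$ tend to $m_1$. Then $u_m\to u_{m_1}$ locally uniformly on $\R_+$. Since $|u_{m_1}(x)|\sim cx^{-1/2}$ at zero with $c>0$, Fatou's lemma gives $\|u_m\|\to\infty$. So the unit vectors $h_m=u_m/\|u_m\|$ tend weakly to zero, and
\[
\|F(m_1)h_m\|\le\|F(m_1)-F(m)\|\to0.
\]
As $F(m_1)$ has closed range, $\dist(h_m,\Ker F(m_1))\to0$. Hence $\Ker F(m_1)$ is infinite dimensional. Lemma \ref{lm:unc}, with $E=U\cap\{\Re m=-1\}$, now gives points of $U_+$ where $\dim\Ker F(m)\ge2$. This contradiction proves the first assertion. The second follows from the first and the symmetry $m\mapsto-m$.
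\end{proof}

If $T$ is injective, then for $m\in U_+$ the operator $S(m)$ is Fredholm, of index $-1$ on $\Lambda$ and $0$ elsewhere. The index is constant, so in this case $\Lambda$ is empty.

\begin{remark}
Let $\kappa\in\C\setminus\{0\}$. For $|\Re m|<1$, $m\neq0$, let $H_{m,\kappa}$ be the realization with domain $\cD(L_m^{\min})+\C\xi(\zeta_m+\kappa\zeta_{-m})$. Theorem \ref{th:cross} and the identity $H_{m,\kappa}=H_{-m,1/\kappa}$ show that both lines $\Re m=\pm1$ are natural boundaries of $m\mapsto H_{m,\kappa}$. This was expected in the introduction of \cite{DR1}.
\end{remark}

\subsection{Boundary behaviour of the graphs}

For $m\in\Theta_0$ set
\[
\varepsilon=1+\Re m,\qquad v_m=\sqrt{2\varepsilon}\,\zeta_m\mathbf 1_{]0,1[}.
\]
Then $v_m$ is a unit vector. Let $V_m$ be the orthogonal projection onto $\C v_m$.

\begin{proposition}\label{pr:gap}
Uniformly for $m\in U_+$ we have, in the operator norm,
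\[
\Pi_m=\Pi_{-m}+\begin{pmatrix}V_m&0\\0&-V_{\bar m}\end{pmatrix}+O(\sqrt\varepsilon).
\]
\end{proposition}

\begin{proof}
Let $e=(v_m,0)$. We first show that
\begin{equation}\label{eq:e}
\|(1-\Pi_m)e\|+\|\Pi_{-m}e\|\le C\sqrt\varepsilon.
\end{equation}
The function $w=\sqrt{2\varepsilon}\,\xi\zeta_m$ belongs to $\cD(H_m)$. Both $w-v_m$ and $H_mw$ are supported in $[1,2]$ and are $O(\sqrt\varepsilon)$. This bounds the first term. For $f\in\cD(H_{-m})$, Lemma \ref{lm:rellich} with $\sigma=0$ and $k=-m$ gives
\[
|\langle v_m,f\rangle|\le\|xv_m\|\,\|x^{-1}f\|\le C\sqrt\varepsilon\,(\|f\|+\|H_{-m}f\|).
\]
This bounds the second term.

Consider the antiunitary map $\cC(f,g)=(-\bar g,\bar f)$. For $k\in\Theta_0$ the adjoint $H_{\bar k}$ of $H_k$ is also its complex conjugate. So $\cC$ maps $\Gr H_k$ onto its orthogonal complement, that is $\cC\Pi_k=(1-\Pi_k)\cC$. Hence $e'=\cC e=(0,v_{\bar m})$ satisfies
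\begin{equation}\label{eq:e2}
\|\Pi_me'\|+\|(1-\Pi_{-m})e'\|\le C\sqrt\varepsilon.
\end{equation}

Let $\Pi^{\min}$ be the orthogonal projection onto $\Gr L_m^{\min}$. By (b), $E=\Pi_m-\Pi^{\min}$ and $E'=\Pi_{-m}-\Pi^{\min}$ are orthogonal projections of rank one. Since $\Pi^{\min}\le\Pi_{\pm m}$, the bounds \eqref{eq:e} and \eqref{eq:e2} give $\|e-Ee\|\le C\sqrt\varepsilon$ and $\|e'-E'e'\|\le C\sqrt\varepsilon$. If $P_a,P_b$ are the orthogonal projections onto unit vectors $a,b$, then
\begin{equation}\label{eq:r1}
\|P_a-P_b\|=\|a-P_ba\|=(1-|\langle a,b\rangle|^2)^{1/2}.
\end{equation}
Therefore $\Pi_m-\Pi_{-m}=E-E'=P_e-P_{e'}+O(\sqrt\varepsilon)$.
\end{proof}

\begin{corollary}\label{co:gap}
If $m,k\in\Theta_0$ tend to $m_0$, then $\Pi_m\to\Pi_{-m_0}$ strongly, $\|\Pi_m-\Pi_{-m_0}\|\to1$, and \eqref{eq:hyp} holds.
\end{corollary}

\begin{proof}
We have $\Pi_{-m}=T(T^*T)^{-1}T^*$, where $T$ is the injective resolution built from $(H_{-m}+1)^{-1}$. So $\Pi_{-m}$ is norm continuous on $U$. Since $v_m\to0$ weakly, the first two assertions follow from Proposition \ref{pr:gap}. The third follows from the same proposition, from \eqref{eq:r1}, and from
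\[
1-|\langle v_m,v_k\rangle|^2=1-\frac{4(1+\Re m)(1+\Re k)}{|m+\bar k+2|^2}=\frac{|m-k|^2}{|m+\bar k+2|^2}.\qedhere
\]
\end{proof}

\section{The operators $H_m$ for $\Re m<-1$}\label{s:left}

\subsection{Periodicity and inversion}

For $\Re m<1$ and $\Re k<1$ we set
\[
W=\Xi_{-m}(D)^{-1}\Xi_{-k}(D),\qquad \widetilde W=\Xi_{-m}(D)^{-1}\cJ\,\Xi_{-k}(D).
\]
These operators are bounded, invertible and holomorphic in $(m,k)$ in this whole region, including the lines that form $\partial\Theta$. By \eqref{eq:def},
\begin{equation}\label{eq:reg}
H_{-m}=WH_{-k}W^{-1}=\widetilde WH_{-k}^{-1}\widetilde W^{-1},
\end{equation}
where $H_{-k}^{-1}$ is the unbounded inverse of the injective operator $H_{-k}$.

\begin{lemma}\label{lm:sym}
Let $\Re m<1$ and $|\Re k|<1$.
\begin{enumerate}
\item[(i)] If $m-k\in2\Z$, then $H_m=WH_kW^{-1}$.
\item[(ii)] If $m+k\in2\Z$, then $H_m=\widetilde WH_k^{-1}\widetilde W^{-1}$.
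\end{enumerate}
\end{lemma}

\begin{proof}
If $\Re m$ is not an odd integer, the reflection formula for $\Gamma$ gives
\[
\omega_m(t):=\frac{\Xi_m(t)}{\Xi_{-m}(t)}=\frac{\cos\frac\pi2(m-\ii t)}{\cos\frac\pi2(m+\ii t)}.
\]
Set $Z_m=\Xi_{-m}(D)H_m\Xi_{-m}(D)^{-1}=\omega_m(D)^{-1}Q^{-2}\omega_m(D)$. Since $\omega_{m+2}=\omega_m$, we have $Z_{m+2}=Z_m$, which gives (i). Since $\omega_k(-t)=\omega_{-k}(t)$, we have $\cJ Z_k^{-1}\cJ=Z_{-k}$. Together with the periodicity this gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(i) and (ii)]
Holomorphy on $\Theta$ was shown in Section \ref{s:pre}, and \eqref{eq:hyp} in Corollary \ref{co:gap}. Let $\Re m_0=-2j-1$ with $j\ge0$, and choose one side of this line. Set
\begin{align*}
k&=m+2j,& S_m(f,g)&=(Wf,Wg)&&\text{for the right side},\\
k&=-m-2j-2,& S_m(f,g)&=(\widetilde Wg,\widetilde Wf)&&\text{for the left side}.
\end{align*}
In both cases $m\mapsto k$ sends $m_0$ to a point $k_0$ with $\Re k_0=-1$, and sends the chosen side to $\Theta_0$. The operator $S_m$ is invertible and holomorphic on a full neighbourhood of $m_0$. By Lemma \ref{lm:sym} and \eqref{eq:reg}, for $m$ near $m_0$ on the chosen side,
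\[
\Gr H_m=S_m\Gr H_k,\qquad \Gr H_{-m_0}=S_{m_0}\Gr H_{-k_0}.
\]
If $T(m)$ were a resolution of a continuation through $m_0$ from this side, then $S_m^{-1}T(m)$, as a function of $k$, would contradict Theorem \ref{th:nat}. This proves (i).

If $\Pi$ is an orthogonal projection and $S$ is invertible, then the orthogonal projection onto $S\Ran\Pi$ is
\[
\Phi(S,\Pi)=S\Pi\,(\Pi S^*S\Pi+1-\Pi)^{-1}\Pi S^*.
\]
The operator in parentheses is bounded below by $\min(1,\|S^{-1}\|^{-2})$. So if $S$ converges in norm to an invertible operator and $\Pi$ converges strongly, or in norm, then $\Phi(S,\Pi)$ converges in the same sense. By Corollary \ref{co:gap}, $\Pi_m=\Phi(S_m,\Pi_k)$ tends strongly to $\Phi(S_{m_0},\Pi_{-k_0})=\Pi_{-m_0}$. If $\Pi_m$ converged in norm along a sequence, which we may take on one side, then so would $\Pi_k=\Phi(S_m^{-1},\Pi_m)$. This is excluded by Corollary \ref{co:gap}.
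\end{proof}

\subsection{The resolvent}

For $|\Re k|<1$, fact (c) and the identity $I_k-I_{-k}=-\frac2\pi\sin(\pi k)K_k$ give the formula
\begin{equation}\label{eq:rank}
(H_k+1)^{-1}=(H_{-k}+1)^{-1}-\tfrac2\pi\sin(\pi k)\,u_k\otimes u_k
\end{equation}
of \cite[Section 4.1]{DR1}. Here $u\otimes u$ is the operator with kernel $u(x)u(y)$. The formula remains true in the other strips once we subtract from $u_m$ the terms of its expansion that are not square integrable at zero.

\begin{proposition}\label{pr:left}
Let $n\ge1$ and $m\in\Theta_n$. For $\lambda\notin[0,\infty[$ the operator $(H_m-\lambda)^{-1}-(H_{-m}-\lambda)^{-1}$ has rank at most one. Moreover,
\[
(H_m+1)^{-1}=(H_{-m}+1)^{-1}-\tfrac2\pi\sin(\pi m)\,\phi_m\otimes\phi_m,
\]
where
\[
\phi_m(x)=\sqrt x\,\Big(K_m(x)-\frac12\sum_{j=0}^{n-1}\frac{(-1)^j\,\Gamma(-m-j)}{j!}\Big(\frac x2\Big)^{m+2j}\Big).
\]
\end{proposition}

\begin{proof}
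Let $k=m+2n$. By Lemma \ref{lm:sym} and \eqref{eq:reg} we have $H_{\pm m}=WH_{\pm k}W^{-1}$. Both $H_k$ and $H_{-k}$ are one dimensional extensions of $L_k^{\min}$, which gives the first assertion. Since $\psi(D)^\tp=\psi(-D)$ for bounded $\psi$, we have $W^\tp=W^{-1}$. In view of \eqref{eq:rank} it remains to show that $Wu_k=(-1)^n\phi_m$.

By \cite[\S13.21]{W} and Mellin inversion, for every $\nu\in\C$ and $c<1-|\Re\nu|$,
\[
u_\nu(x)=\frac1{2\pi\ii}\int_{\Re s=c}\gamma_\nu(s)x^{s-1/2}\dd s,\qquad
\gamma_\nu(s)=2^{-s-1}\Gamma\big(\tfrac{1-\nu-s}2\big)\Gamma\big(\tfrac{1+\nu-s}2\big).
\]
For $\nu=k$ we may take $c=0$, and then $W$ multiplies $\gamma_k(\ii t)$ by $\Xi_{-k}(t)/\Xi_{-m}(t)$. The reflection formula gives $\Xi_{-\nu}(t)\gamma_\nu(\ii t)=\pi/\big(2\cos\frac\pi2(\nu-\ii t)\big)$. Hence
\[
Wu_k(x)=\frac{(-1)^n}{2\pi\ii}\int_{\Re s=0}\gamma_m(s)x^{s-1/2}\dd s.
\]
The integrand decays exponentially in vertical strips. Moving the contour to $\Re s=c<1+\Re m$ we obtain $u_m$ and the residues at the poles $s=1+m+2j$, $0\le j<n$. These residues are the remaining terms of $\phi_m$.
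\end{proof}

\section{Singular values of the differences of resolvents}\label{s:sv}

We now prove Theorem \ref{th:main}(iii). Let $\Sigma_a$ and $\Sigma_a^0$ be the classes of compact operators with $s_j=O(j^{-a})$ and $s_j=o(j^{-a})$. We use the following consequences of the inequalities $s_{i+j-1}(A+B)\le s_i(A)+s_j(B)$ and $s_{i+j-1}(AB)\le s_i(A)s_j(B)$.
\begin{itemize}
\item These classes are ideals, and adding an element of $\Sigma_a^0$ does not change $\lim j^as_j$.
\item The product of an element of $\Sigma_1$ and a compact operator is in $\Sigma_1^0$.
\item The product of an element of $\Sigma_1$ and an element of $\Sigma_1^0$ is in $\Sigma_2^0$.
\end{itemize}
Also, trace class operators belong to $\Sigma_1^0$, and transposition preserves singular values.

The origin does not contribute to \eqref{eq:sv}, because of the following fact.

\begin{lemma}\label{lm:trace}
For every $m$ the map $f\mapsto\mathbf 1_{]0,2[}\,x^{-1}f$ is of trace class from $\cD(L_m^{\min})$ to $L^2$.
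\end{lemma}

\begin{proof}
Choose $0<\sigma<1$ with $\sigma\neq|\Re m|$ and let $f$ have graph norm at most one. For $a=2^{-j}$, $j\ge0$, set $f_a(y)=a^{1/2}f(ay)$, $1<y<2$. By Lemma \ref{lm:rellich}, $\|f_a\|\le Ca^{1+\sigma}$. From $f''=(m^2-1/4)x^{-2}f-\tilde L_mf$ we get $\|f_a''\|\le C\|f_a\|+a^2$. So $f\mapsto f_a$ has norm $O(a^{1+\sigma})$ as a map into $H^2(1,2)$. The embedding $H^2(1,2)\subset L^2(1,2)$ is of trace class. Hence the trace norm of $f\mapsto\mathbf 1_{]a,2a[}\,x^{-1}f$ is $O(a^\sigma)$, and we may sum over $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(iii)]
By Proposition \ref{pr:left} we may assume that $m,k\in\Theta_0$. Set $R_m=(H_m-\lambda)^{-1}$; by (c) we have $R_m^\tp=R_m$. The range of $L_m^{\min}-\lambda$ is closed and has codimension at most one. Let $E_m$ be the orthogonal projection onto it. By Lemma \ref{lm:rellich}, $Q^{-1}$ is bounded from $\cD(L_m^{\min})$ to $L^2$, so $X_m=Q^{-1}R_mE_m$ is bounded. For the same reason the identity
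\[
\int\big(h\,\tilde L_mf-f\,\tilde L_kh\big)=(m^2-k^2)\int x^{-2}fh
\]
extends from $f,h\in\ccf$ to $f\in\cD(L_m^{\min})$ and $h\in\cD(L_k^{\min})$. It can be written as
\begin{equation}\label{eq:fact}
E_m^\tp(R_k-R_m)E_k=(m^2-k^2)X_m^\tp X_k.
\end{equation}
The left hand side differs from $R_k-R_m$ by an operator of finite rank.

We now extend operators on $L^2$ by zero to $L^2(\R)$. Let $R^0=(-\partial_x^2-\lambda)^{-1}$ on $L^2(\R)$. Let $\eta:\R\to[0,1]$ be smooth, with $\eta=0$ for $x\le1$ and $\eta=1$ for $x\ge2$. By Lemma \ref{lm:weyl}, the operators $\eta Q^{-1}R^0$ and $X=\eta^2Q^{-1}R^0$ belong to $\Sigma_1$, and $js_j(X)\to c(\lambda)$. We claim that
\begin{equation}\label{eq:claim}
X_m-X\in\Sigma_1^0.
\end{equation}
Indeed, $(1-\eta^2)X_m$ is of trace class by Lemma \ref{lm:trace}, and $\eta^2X_m-\eta^2Q^{-1}R_m$ has rank at most one. By \eqref{eq:int}, the operator $\eta(R_m-R^0)$ maps into $H^2(\R)$. Applying $-\partial_x^2-\lambda$ to it, we find
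\[
\eta(R_m-R^0)=-R^0B,\qquad B=(m^2-\tfrac14)\eta Q^{-2}R_m+(2\eta'\partial_x+\eta'')(R_m-R^0).
\]
The operator $B$ is compact, by \eqref{eq:int} and the Rellich embedding theorem. Hence $\eta^2Q^{-1}R_m-X=-\eta Q^{-1}R^0B\in\Sigma_1^0$, which proves \eqref{eq:claim}.

It follows that $X_m^\tp X_k-X^\tp X\in\Sigma_2^0$. We have $(R^0)^\tp=R^0=V(R^0)^*$, where $V$ is the unitary Fourier multiplier $(p^2-\bar\lambda)/(p^2-\lambda)$. So $X^\tp X=VX^*X$ and $s_j(X^\tp X)=s_j(X)^2$. Now \eqref{eq:sv} follows from \eqref{eq:fact}.
\end{proof}

\appendix

\section{A Weyl formula}\label{s:weyl}

The following asymptotic formula is of a standard type. We prove it by the classical bracketing method, cf.\ \cite[Section XIII.15]{RS}.

\begin{lemma}\label{lm:weyl}
Let $w:\R\to[0,1]$ be measurable, with $w(x)=0$ for $x<1$ and $w(x)=1/x$ for $x>2$. If $\lambda\notin[0,\infty[$, then on $L^2(\R)$ we have $js_j\big(w(-\partial_x^2-\lambda)^{-1}\big)\to c(\lambda)$.
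\end{lemma}

\begin{proof}
The operator is compact, since $w(x)$ and $(p^2-\lambda)^{-1}$ are bounded and vanish at infinity. Let $N(s)$ be the number of its singular values greater than $s$. We must show that $sN(s)\to c(\lambda)$ as $s\to0$. Call the \emph{index} of a quadratic form the maximal dimension of a subspace on which it is negative definite. Then $N(s)$ is the index of
\[
q(f)=\|f''+\lambda f\|^2-s^{-2}\|wf\|^2,\qquad f\in H^2(\R).
\]
Restriction to a subspace of codimension $r$ changes an index by at most $r$.

The set $\{p\in\R\mid|p^2-\lambda|<b\}$ is a union of at most two intervals. Its measure $\mu(b)$ vanishes for $b\le d:=\dist(\lambda,[0,\infty[)$, and
\begin{equation}\label{eq:mu}
\mu(b)\le2\sqrt{b+|\lambda|},\qquad \int_0^\infty\mu(a/x)\dd x=2\pi a\,c(\lambda)\quad(a>0).
\end{equation}
Let $I$ be a bounded interval. By Fourier series, the index of $\|f''+\lambda f\|^2-b^2\|f\|^2$ on periodic $H^2$ functions on $I$ is $|I|\mu(b)/2\pi+O(1)$, with an absolute constant. The same then holds on $H_0^2(I)$, which has codimension two.

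Fix $\theta>1$ and put $x_i=2\theta^i$. Let $J$ be the first index with $x_J\ge1/(sd)$, so that $J=O(|\ln s|)$. Imposing $f=f'=0$ at the points $1,x_0,\dots,x_J$ changes the index of $q$ by $O(|\ln s|)$ and splits $q$ into a direct sum over intervals. On the two unbounded intervals $w\le sd$, so $q\ge0$ there. The interval $]1,2[$ contributes $O(s^{-1/2})$. For $x_i<x<x_{i+1}$ we have
\[
\frac1{\theta x}\le\frac1{x_{i+1}}\le w(x)\le\frac1{x_i}\le\frac\theta x .
\]
Therefore
\[
\frac1{2\pi}\int_2^{x_J}\mu\Big(\frac1{\theta sx}\Big)\dd x-O(|\ln s|)\le N(s)\le\frac1{2\pi}\int_2^{x_J}\mu\Big(\frac\theta{sx}\Big)\dd x+O(s^{-1/2}).
\]
The integrand on the left vanishes for $x\ge x_J$, and its integral over $]0,2[$ is $O(s^{-1/2})$. By \eqref{eq:mu}, all limit points of $sN(s)$ lie between $c(\lambda)/\theta$ and $\theta c(\lambda)$. Now let $\theta\to1$.
\end{proof}

\section{Aharonov-Bohm Hamiltonian}\label{s:ab}

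Let $n\in\Z$. For a flux $z\in\,]n,n+1[$, the Aharonov-Bohm Hamiltonian has four homogeneous rotation symmetric self-adjoint realizations. After separation of variables they are
\[
M_z^{\#}=H_{\pm(n+1-z)}\oplus H_{\pm(z-n)}\oplus\bigoplus_{j\ge1}\big(H_{n+1-z+j}\oplus H_{z-n+j}\big).
\]
The label $\#\in\{FF,FK,KF,KK\}$ records the two signs, with $F$ for $+$ and $K$ for $-$. In \cite[Appendix B]{BDG} these families are continued to the strips
\begin{align*}
FF&:\ n-1<\Re z<n+2,& FK&:\ n-2<\Re z<n+1,\\
KF&:\ n<\Re z<n+3,& KK&:\ n<\Re z<n+1.
\end{align*}

\begin{theorem}
None of the four families can be continued holomorphically through any boundary point of its strip.
\end{theorem}

\begin{proof}
At each boundary point one of the summands has the form $H_{m(z)}$, where $m(z)$ is affine, $\Re m(z)=-1$ at that point, and $\Re m(z)>-1$ in the strip. Compose a resolution of a continuation with the projection onto this summand. The result is holomorphic near the boundary point, and inside the strip its range is $\Gr H_{m(z)}$. This contradicts Theorem \ref{th:nat}.
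\end{proof}

\begin{thebibliography}{HPW}

\bibitem[BDG]{BDG} L. Bruneau, J. Derezi\'nski, V. Georgescu, \emph{Homogeneous Schr\"odinger operators on half-line}, Ann. Henri Poincar\'e 12 (2011), 547--590; arXiv:0911.5569.

\bibitem[D]{D} J. Derezi\'nski, \emph{Homogeneous rank one perturbations and inverse square potentials}, in: Geometric Methods in Physics XXXVI, Trends in Mathematics, Birkh\"auser, 253--264; arXiv:1709.06628.

\bibitem[DG]{DG} J. Derezi\'nski, V. Georgescu, \emph{On the domains of Bessel operators}, Ann. Henri Poincar\'e 22 (2021), 3291--3309; arXiv:2101.01001.

\bibitem[DR1]{DR1} J. Derezi\'nski, S. Richard, \emph{On Schr\"odinger operators with inverse square potentials on the half-line}, Ann. Henri Poincar\'e 18 (2017), 869--928; arXiv:1604.03340.

\bibitem[DR2]{DR2} J. Derezi\'nski, S. Richard, \emph{On radial Schr\"odinger operators with a Coulomb potential}, Ann. Henri Poincar\'e 19 (2018), 2869--2917; arXiv:1712.04068.

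\bibitem[DW]{DW} J. Derezi\'nski, M. Wrochna, \emph{Continuous and holomorphic functions with values in closed operators}, J. Math. Phys. 55 (2014), 083512; arXiv:1309.0164.

\bibitem[HPW]{HPW} X. Hu, A. Portaluri, L. Wu, \emph{Graph continuity and spectral flow for singular Sturm--Liouville families with varying domains}, arXiv:2611.39470.

\bibitem[K]{K} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem[M]{M} V. M\"uller, \emph{On the punctured neighbourhood theorem}, J. Operator Theory 43 (2000), 83--95.

\bibitem[RS]{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\bibitem[W]{W} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions}, 2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
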